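# Keller–Osserman criteria without monotonicity for degenerate elliptic inequalities with gradient terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capuzzo Dolcetta, Leoni and Vitolo characterized the existence of entire solutions of $F(D^2u)\ge f(u)+g(u)|Du|^q$ for monotone $f,g$ and $0<q\le 2$. For the degenerate Pucci operator and the truncated Laplacians, we give a necessary and sufficient condition for arbitrary continuous $f>0$ and $g$ when $q<2$, and for all $q>0$ when $g\le0$. The condition differs from the classical one even when $g=0$. For each $q\ge2$ we show that, for general coefficients, the answer depends on the operator. We also give an integral criterion for every continuous right-hand side $H(u,|Du|)$ that is nondecreasing in $u$ and satisfies $H(u,0)>0$.

## 1. Introduction and results

Let $n\ge2$. For a symmetric $n\times n$ matrix $X$, let $\mathcal M(X)=\mathcal M^+_{0,1}(X)$ be the sum of its positive eigenvalues. Let $\mathcal P_k(X)$ be the sum of its $k$ largest eigenvalues. Thus $\mathcal P_k\le\mathcal M$ and $\mathcal P_n(D^2u)=\Delta u$. We study

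$$F(D^2u)\ge f(u)+g(u)|Du|^q\quad\text{in }\mathbb R^n, \tag{1}$$

where $F\in\{\mathcal M,\mathcal P_1,\dots,\mathcal P_n\}$. Throughout, $q>0$, $f,g\in C(\mathbb R)$ and $f>0$. A *solution* is an upper semicontinuous function $u:\mathbb R^n\to\mathbb R$ satisfying the inequality in the viscosity sense.

For $s\le t$ put

$$\Lambda(s,t)=\Big(\int_s^t f\Big)^{1/2}+\Big(\int_s^t g^+\Big)^{1/(2-q)}.$$

For $q\ge2$ we use $\Lambda$ only when $g\le0$, and the second term is then omitted. The generalized Keller–Osserman condition is

$$\int_1^\infty\frac{dt}{\Lambda(0,t)}=\infty. \tag{K}$$

It is unchanged if $\Lambda(0,t)$ is replaced for large $t$ by $c+\Lambda(s,t)$, with fixed $c,s\ge0$.

### Known results

For $g=0$ and nondecreasing $f$, Keller [K] and Osserman [O] proved that (K) characterizes solvability for the Laplacian. To my knowledge, the best result on (1) for the degenerate operators above is that of Capuzzo Dolcetta, Leoni and Vitolo [CLV, Theorems 3.3 and 3.5]. They assume that $f$ is strictly increasing, $g$ is nondecreasing and $q\le2$, and they prove the following for $F=\mathcal M$.

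* If $\lim_{t\to\infty}g(t)>0$, a solution exists if and only if $q\le1$ and (K) holds.
* If $g\le0$, a solution exists if and only if
$$\int_1^\infty\Big(\int_0^t e^{-2\int_s^t(g^-/f)^{2/q}f}\,f(s)\,ds\Big)^{-1/2}dt=\infty .$$

They also treat $\mathcal P_k$ when $g\ge0$.

Ji, Jiang and Li [JJL] recently obtained criteria of this form for Hessian-type operators. They allow $q\le 0$ and vanishing $f$, but still assume nondecreasing coefficients and $q\le2$. Sirakov and Sobral [SS] treat divergence-form operators with unbounded coefficients and nondecreasing $f$. Felmer, Quaas and Sirakov [FQS] treat uniformly elliptic operators with right-hand sides $f(u)\pm g(|Du|)$, where $f,g$ are increasing. For non-monotone $f$, Dumont, Dupaigne, Goubet and Rădulescu [DDGR] characterized the existence of boundary blow-up solutions of $\Delta u=f(u)$ through the classical integral.

### Arbitrary continuous coefficients

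With the convention $f/0=\infty$, define the positive continuous function

$$m=\begin{cases}\min\{f,(f/g^-)^{1/q}\}+(g^+)^{1/(1-q)},&q<1,\\[2pt] \min\{f,(f/g^-)^{1/q}\},&q\ge1.\end{cases}$$

For a sequence $0\le s_0<s_1<\cdots$ tending to infinity, set

$$\ell_j=m(s_j)+\Lambda(s_j,s_{j+1}),\qquad \tau_j=\int_{s_j}^{s_{j+1}}\frac{dt}{m(s_j)+\Lambda(s_j,t)}.$$

We call $(s_j)$ a *braking sequence* if

* **(B1)** $\sum_j\tau_j=\infty$;
* **(B2)** when $q\ge1$, $\ g^+(s_{j+1})\,\ell_j^{\,q-1}\to0$;
* **(B3)** when $q>1$, $\ \sum_j g^+(s_{j+1})^{1/(q-1)}(s_{j+1}-s_j)<\infty$.

**Theorem 1.** *Let $F\in\{\mathcal M,\mathcal P_1,\dots,\mathcal P_{n-1}\}$. Assume that $q<2$ or that $g\le0$. No monotonicity is assumed.*

*(a) Inequality (1) has a solution if and only if (K) holds or a braking sequence exists.*

*(b) If $q<1$, or if $g\le0$, this is equivalent to*

$$\int_0^\infty\frac{dt}{V(t)}=\infty,\qquad V(t)=\min_{0\le s\le t}\big[m(s)+\Lambda(s,t)\big].$$

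*(c) If $q=1$, it is equivalent to $\int_0^\infty dt/V_\varepsilon(t)=\infty$ for every $\varepsilon>0$. Here $V_\varepsilon$ is the same minimum, restricted to those $s$ for which $s=0$ or $g(s)\le\varepsilon$.*

The operator $\mathcal P_n$ behaves differently.

**Theorem 2.** *Let $q<2$ and $g\ge0$, with no monotonicity assumed. Then $\Delta u\ge f(u)+g(u)|Du|^q$ has a solution if and only if (K) holds.*

The case $g=0$ of Theorem 2 is the whole-space counterpart of [DDGR], and I do not claim that case as new.

For example, take $g=0$ and $f(t)=1+|t|^\alpha\sin^2t$ with $\alpha>0$. For the Laplacian, (1) is solvable exactly when $\alpha\le1$. For $\mathcal M,\mathcal P_1,\dots,\mathcal P_{n-1}$, it is solvable exactly when $\alpha\le3$ (Section 8). So the criterion of [CLV] becomes false if monotonicity is simply dropped.

### Arbitrary dependence on the size of the gradient

Consider more generally

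$$F(D^2u)\ge H(u,|Du|)\quad\text{in }\mathbb R^n, \tag{2}$$

where $H\in C(\mathbb R\times[0,\infty))$ and $H(t,0)>0$ for all $t$. For $t,\varepsilon>0$ define

$$W_\varepsilon(t)=\sup\Big\{p>0:\ H(t,\sigma)>\varepsilon\sigma\text{ for }0\le\sigma\le p,\ \ \int_0^p\frac{\sigma\,d\sigma}{H(t,\sigma)}\le t\Big\}\in(0,\infty].$$

**Theorem 3.** *Let $F\in\{\mathcal M,\mathcal P_1,\dots,\mathcal P_n\}$, and let $H$ be nondecreasing in its first variable. Then (2) has a solution if and only if*

$$\int_1^\infty \frac{dt}{W_\varepsilon(t)}=\infty\quad\text{for every }\varepsilon>0.$$

*In that case it has a convex radial $C^2$ solution.*

**Corollary 4.** *Let $F\in\{\mathcal M,\mathcal P_1,\dots,\mathcal P_n\}$, let $f,g$ be nondecreasing, and let $q>0$.*

*(a) If $g\le0$, then (1) has a solution if and only if*

$$\int_1^\infty\Big[\frac1{\sqrt{tf(t)}}+\Big(\frac{g^-(t)}{f(t)}\Big)^{1/q}\Big]dt=\infty .$$

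*(b) If $\lim_{t\to\infty}g(t)>0$, then (1) has a solution if and only if $q\le1$ and (K) holds.*

This extends the characterizations in [CLV] to all $q>0$, and to all $k$ with either sign of $g$. When $g(t)\to0$, the condition in (a) appears in [CLV, Remark 2.9] as a sufficient condition, next to a necessary condition that is not equivalent to it. Corollary 4 shows that the sufficient condition is always necessary.

Finally, the restriction in Theorem 1 cannot be removed from any criterion that is independent of the operator.

**Proposition 5.** *Let $n\ge3$ and $q\ge2$. There are positive continuous $f,g$ such that (1) has a solution for $F=\mathcal P_2$ but none for $F=\mathcal P_1$.*

The necessity statements in Theorems 1 and 3 apply to every operator $F(x,X)\le\mathcal M(X)$, hence to the whole class considered in [CLV]. We do not characterize solvability for non-monotone data outside the ranges of Theorems 1 and 2.

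The idea behind Theorem 1 is the following. The degenerate operators ignore a negative radial second derivative. A radial solution can therefore reduce its slope abruptly, or *brake*, wherever the tangential eigenvalues alone satisfy the inequality. The alternation between first-order and second-order radial equations is familiar for truncated Laplacians; see [BGI]. Here we determine exactly when braking prevents blow-up.

## 2. Reduction to one variable

Let $r$ be a continuous nondecreasing function on an interval. Call $(t,p,w)$, with $p>0$, a *contact triple* if there is a $C^2$ function $\psi$ such that $r-\psi$ has an interior local minimum at $t$ and

$$\psi'(t)=1/p,\qquad (1/\psi')'(t)=w.$$

**Lemma 6.** *Let $u$ solve (2). Then $u$ has no local maximum and is unbounded above. The function*

$$r(t)=\min\{|x|:u(x)\ge t\}$$

*is continuous, nondecreasing, positive for $t>u(0)$, and tends to infinity. Each of its contact triples with $t>u(0)$ satisfies*

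$$w^++\frac{n-1}{r(t)}\ \ge\ F\Big(\operatorname{diag}\big(w,\tfrac1{r(t)},\dots,\tfrac1{r(t)}\big)\Big)\ \ge\ \frac{H(t,p)}p. \tag{3}$$

*Proof.* At a local maximum, a constant test function would give $0\ge H(u,0)$, which is false.

Suppose that $M=\sup u<\infty$, and let $x_\delta$ maximize $u-\delta|x|^2$. As $\delta\to0$, we have $u(x_\delta)\to M$ and $\delta|x_\delta|^2\to0$. Then $2n\delta\ge H(u(x_\delta),2\delta|x_\delta|)\to H(M,0)>0$, a contradiction.

Upper semicontinuity now shows that $r$ is well defined, left-continuous, positive for $t>u(0)$, and tends to infinity. It is clearly nondecreasing. If $r(t+)>r(t)$, then $u\le t$ on $\{|x|<r(t+)\}$, and a point realizing $r(t)$ is a local maximum of $u$. Hence $r$ is continuous.

Let $(t,p,w)$ be a contact triple, normalized so that $\psi(t)=r(t)$, and let $x$ realize $r(t)$. Then $u(x)=t$. Otherwise $r$ would be constant on $[t,u(x)]$, contrary to $\psi'(t)>0$.

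Choose $\delta>0$ such that $\psi'>0$ and $r\ge\psi$ on $(t-\delta,t+\delta)$, and let $\varphi$ be the inverse of $\psi$ there. For $y$ near $x$ we have $u(y)<t+\delta$ and $\varphi(|y|)>t-\delta$. If also $u(y)>t-\delta$, then $|y|\ge r(u(y))\ge\psi(u(y))$. In either case $u(y)\le\varphi(|y|)$.

Thus $\varphi(|y|)$ touches $u$ from above at $x$. Its gradient there has length $p$, and its Hessian has eigenvalues $pw,\ p/r(t),\dots,p/r(t)$. This gives (3). ∎

Write $D^+$ for the upper right Dini derivative and $D_-$ for the lower left one. We use two standard facts. A continuous nondecreasing function with locally bounded $D^+$ is locally Lipschitz. The increment of a nondecreasing function is at least the integral of its a.e. derivative.

**Lemma 7.** *Let $r$ be continuous and nondecreasing on $I=(a,\infty)$, and let $b:I\times(0,\infty)\to\mathbb R$. Call a contact triple accelerating if $w>0$ and $w\ge b(t,p)$, and braking otherwise. Suppose that every braking triple satisfies*

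$$\mu(t)\le 1/p\le\nu(t),$$

*where $\mu:I\to[0,\infty)$ is continuous and $\nu:I\to[0,\infty)$ is upper semicontinuous. Let $Z$ be the closure in $I$ of the set of first coordinates of braking triples. Call the components of $I\setminus Z$ gaps.*

*(i) On each gap, $r$ is concave. The nondecreasing function $v=1/r'_+\in(0,\infty]$ satisfies $v'\ge b(t,v)$ a.e. where it is finite.*

*(ii) For $s\in Z$ we have $\mu(s)\le\nu(s)$, $\ D^+r(s)\le\nu(s)$ and $D_-r(s)\ge\mu(s)$.*

*In particular, on a gap $(s,s')$ we have $r'_+\le\nu(s)$ if $s\in Z$, and $r'_+\ge\mu(s')$ if $s'\in Z$.*

*Proof.* (i) Suppose that $r$ falls below one of its chords inside a gap. The chord has slope $y>0$, because $r$ is nondecreasing. Then $r(t)-yt$ has an interior minimum. This gives a braking triple $(t,1/y,0)$ in the gap, which is impossible. So $r$ is concave.

At a.e. $t$ the function $r'_+$ is differentiable, and $r$ has a second-order Taylor expansion. If $v(t)<\infty$, subtract $\delta(\cdot-t)^2$ from the Taylor polynomial. This produces the contact triple $(t,v,v'+2\delta v^2)$, which must be accelerating. Let $\delta\to0$.

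(ii) Take braking triples $(t_i,p_i,w_i)$ with $t_i\to s$. Passing to the limit in $\mu(t_i)\le\nu(t_i)$ gives $\mu(s)\le\nu(s)$.

Let $y>\nu(s)$, and choose an open interval $J\ni s$ on which $\nu<y$. The function $\eta(t)=r(t)-yt$ has no local minimum in $J$, since one would give a braking triple with $1/p=y>\nu$. For $t_i\in J$ we have $1/p_i<y$, so $\eta(t')>\eta(t_i)$ for $t'$ slightly less than $t_i$.

It follows that $\eta$ is nonincreasing on $J\cap[t_i,\infty)$. Indeed, if $t_i\le c<d$ in $J$ and $\eta(c)<\eta(d)$, the minimum of $\eta$ on $[t',d]$ would be interior. Letting $i\to\infty$, we see that $\eta$ is nonincreasing on $J\cap[s,\infty)$. Hence $D^+r(s)\le y$.

Now let $0<y<\mu(s)$, and choose $J\ni s$ on which $\mu>y$. Again $\eta$ has no local minimum in $J$. This time $\eta(t')>\eta(t_i)$ for $t'$ slightly greater than $t_i$. The reflected argument shows that $\eta$ is nondecreasing on $J\cap(-\infty,s]$. Hence $D_-r(s)\ge y$. If $\mu(s)=0$, the bound on $D_-r(s)$ is trivial. ∎

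## 3. Necessity in Theorem 1(a)

In this section and the next, put

$$H(t,p)=f(t)+g(t)p^q,\qquad h(t,p)=\frac{f(t)}p+g^+(t)p^{q-1}.$$

When $q>1$, also put $\beta=1/(q-1)$ and $\gamma=(g^+)^\beta$. Constants $C$ depend only on $q$.

Let $u$ be a solution and let $r$ be as in Lemma 6. Choose $a>\max\{0,u(0)\}$ such that

$$\varepsilon(t):=\frac{2(n-1)}{r(t)}\le1\quad\text{for }t\ge a.$$

The function $\varepsilon$ is continuous, nonincreasing, and tends to $0$.

**Step 1: braking triples.** Take $b=h/2$ and $c_0=\min\{1/2,4^{-1/q}\}$. We claim that every braking triple satisfies

$$p\ge c_0m(t),\qquad g^+(t)p^{q-1}\le\varepsilon(t). \tag{4}$$

Suppose first that $g(t)\ge0$. If $h(t,p)>\varepsilon(t)$, then (3) gives $w>h/2$, so the triple is accelerating. Hence $h\le\varepsilon\le1$. This gives the second inequality in (4), as well as $p\ge f$ and, if $q<1$, $p\ge g^{1/(1-q)}$. So $p\ge m/2$.

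Suppose next that $g(t)<0$. The second inequality is trivial. If $p<c_0m$, then $g^-p^{q-1}\le f/(4p)$ and $(n-1)/r\le1/2\le f/(4p)$. So (3) gives $w\ge f/(2p)=h/2$, and the triple is accelerating. This proves (4).

Apply Lemma 7 with $\nu=1/(c_0m)$. Take $\mu=\gamma\varepsilon^{-\beta}$ if $q>1$, and $\mu=0$ otherwise.

On a gap $(s,s')$, integration of $v'\ge h(t,v)/2$ gives

$$v(t)^2\ge\int_s^tf\qquad\text{and, if }q<2,\qquad v(t)^{2-q}\ge\frac{2-q}2\int_s^tg^+ .$$

If $Z$ is bounded or empty, then $r'_+\le C/\Lambda(s,t)$ on the last gap. Since $r\to\infty$, condition (K) follows.

Assume from now on that $Z$ is unbounded, and fix $s_0\in Z$. For $t\ge s_0$, let $t_-\le t\le t_+$ be the nearest points of $Z$ on each side. Lemma 7 and the estimates above give

$$D^+r(t)\le\frac C{m(t_-)+\Lambda(t_-,t)}\quad\text{for all }t\ge s_0,\qquad r'(t)\ge\mu(t_+)\quad\text{a.e.} \tag{5}$$

In particular, $r$ is locally Lipschitz on $[s_0,\infty)$.

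**Step 2: choice of the sequence.** Cut $[s_0,\infty)$ into a locally finite family of consecutive compact intervals $J$. Make them so short that

$$\max_Jm+\Lambda(\min J,\max J)\le2\min_Jm$$

and, if $q>1$, $\operatorname{osc}_J\gamma\le e^{-\max J}$.

For each $J$ meeting $Z$, select the least and greatest points of $J\cap Z$. List the selected points as $s_0<s_1<\cdots$. Each interval $(s_j,s_{j+1})$ is either a gap or is contained in one $J$. In the latter case call it *short*. On the closure of a short interval, $m\ge\ell_j/2$.

In both cases, (5) gives $r(s_{j+1})-r(s_j)\le C\tau_j$. This proves (B1).

If $q=1$, then (4) and continuity give $g^+\le\varepsilon$ on $Z$, which proves (B2). If $q\ge2$, then $g^+=0$, and (B2) and (B3) are trivial.

It remains to treat $1<q<2$. We have $\mu(s_{j+1})\le C/\ell_j$. For a gap, this follows by letting $t\uparrow s_{j+1}$ in (5). For a short interval, it follows from $\mu\le\nu$ on $Z$. Therefore

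$$g^+(s_{j+1})\,\ell_j^{\,q-1}\le C\varepsilon(s_{j+1})\to0,$$

which is (B2).

Finally, for a.e. $t\in(s_j,s_{j+1})$, the choice of the intervals and (5) give

$$\gamma(s_{j+1})\le\gamma(t_+)+e^{-t}\le\varepsilon(t)^\beta r'(t)+e^{-t}.$$

Since $\beta>1$, it follows that

$$\sum_j\gamma(s_{j+1})(s_{j+1}-s_j)\le(2n-2)^\beta\int_{r(s_0)}^\infty\rho^{-\beta}d\rho+1<\infty .$$

This is (B3). ∎

## 4. Sufficiency in Theorem 1(a)

For $p>0$, let $v(t)=v(t;s,p)$ solve $v'=h(t,v)$, $v(s)=p$, for $t\ge s$. The solution is unique, increasing, and continuous in $p$. It satisfies

$$v(t)^2\le p^2+2\int_s^tf+2v(t)^q\int_s^tg^+ .$$

Since $q<2$ or $g^+=0$, it exists for all $t\ge s$, and there is $C_0=C_0(q)\geq 1$ with

$$p\le v(t;s,p)\le C_0\big(p+\Lambda(s,t)\big). \tag{6}$$

Suppose that $u(x)=\varphi(|x|)$ on an annulus, where $\varphi'=v(\varphi)$. Then all eigenvalues of $D^2u$ are positive, and

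$$F(D^2u)\ge\varphi''=f(u)+g^+(u)|Du|^q. \tag{7}$$

This holds for $F=\mathcal P_n$ too.

**The case of (K).** Take $v=v(\cdot\,;0,1)$. By (6), $t\mapsto\int_0^td\sigma/v(\sigma)$ maps $[0,\infty)$ onto itself. Let $\varphi$ be its inverse. Then $u=\varphi(|x|)$ satisfies (7) for $x\ne0$. Since $\varphi'(0)>0$, no $C^2$ function touches $u$ from above at the origin. Thus $u$ is a solution.

**The case of a braking sequence.** We join solutions of the same ODE at the levels $s_j$.

*Step 1: the slopes at which braking is possible.* For $R\ge1$, let $\omega(R)=(2R)^{1/(1-q)}$ if $q<1$, and $\omega(R)=2R$ otherwise. Suppose that $p\ge\omega(R)m(s)$. If $q\geq 1$, suppose also that $g^+(s)p^{q-1}\le1/(2R)$. Then

$$H(s,p)\le p/R. \tag{8}$$

Indeed, if $g(s)\le0$, then either $p\ge Rf(s)$ or $g^-(s)p^q\ge f(s)$. If $g(s)>0$, then $f(s)$ and $g(s)p^q$ are each at most $p/(2R)$.

*Step 2: the permitted initial slopes.* Put $d_j=s_{j+1}-s_j$. By (B1)–(B3), we can choose a nondecreasing sequence $R_j\ge1$ tending to infinity so slowly that

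* $\sum_j\tau_j/\omega(R_j)=\infty$;
* if $q\ge1$, then $R_{j+1}^q\,g^+(s_{j+1})\,\ell_j^{\,q-1}\to0$;
* if $q>1$, then $\sum_jR_{j+1}^\beta\gamma(s_{j+1})d_j<\infty$.

Each requirement can be met separately, and each persists when the sequence is decreased. So the minimum of the separate choices works.

Define

$$\pi_j=\begin{cases}(2C_0)^{-1}\big(2R_{j+1}\,g(s_{j+1})\big)^{-\beta},&q>1\text{ and }g(s_{j+1})>0,\\ 2^jd_j,&\text{otherwise.}\end{cases}$$

The numbers $\alpha_j=d_j/\pi_j$ are summable. Let

$$I_j=\big[\omega(R_j)m(s_j),\ \omega(R_j)m(s_j)+\pi_j\big].$$

By (6), for $p\in I_j$ we have $v(s_{j+1};s_j,p)\le C_0(\omega(R_j)\ell_j+\pi_j)$. If $q\ge1$, the second requirement on $R_j$ and the definition of $\pi_j$ therefore give, for all large $j$,

$$g^+(s_{j+1})\,v(s_{j+1};s_j,p)^{q-1}\le\frac1{2R_{j+1}}\qquad\text{for all }p\in I_j. \tag{9}$$

Fix $j_0$ such that $\sum_{j\ge j_0}\alpha_j\le1$ and, if $q\geq 1$, (9) holds for all $j\ge j_0$.

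*Step 3: choice of the radii.* The function

$$T_j(p)=\int_{s_j}^{s_{j+1}}\frac{dt}{v(t;s_j,p)}$$

is continuous on $I_j$. By (6), it is at least $\tau_j/(C_0\omega(R_j))$ at the left endpoint and at most $\alpha_j$ at the right endpoint.

Starting from $\rho_{j_0}=0$, we choose $p_j\in I_j$ and set $\rho_{j+1}=\rho_j+T_j(p_j)$, maintaining the inequality

$$\rho_j+\sum_{i\ge j}\alpha_i\le R_j. \tag{10}$$

It holds for $j_0$. Given (10) for $j$, let $p_j$ be the least point of $I_j$ for which (10) holds for $j+1$. Such a point exists, because the right endpoint qualifies.

If $p_j$ is not the left endpoint, continuity forces equality in (10) for $j+1$, so $\rho_{j+1}\ge R_{j+1}-1$. If this happens infinitely often, then $\rho_j\to\infty$. Otherwise $p_j$ is eventually the left endpoint, and $\rho_j\to\infty$ because $\sum\tau_j/\omega(R_j)=\infty$.

*Step 4: the solution.* On $[\rho_j,\rho_{j+1}]$, define $\varphi$ by $\varphi(\rho_j)=s_j$ and $\varphi'=v(\varphi;s_j,p_j)$. Then $u(x)=\varphi(|x|)$ is locally Lipschitz on $\mathbb R^n$. It satisfies (7) in each open annulus, and it has no upper test function at the origin.

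Let $\phi\in C^2$ touch $u$ from above at a point $x$ with $|x|=\rho_j$, $j>j_0$. The restriction of $\phi$ to this sphere has a local minimum at $x$. Hence $D\phi(x)=p\,x/|x|$ for some $p$, and

$$D^2\phi(x)\xi\cdot\xi\ge p/\rho_j\quad\text{for all unit vectors }\xi\perp x.$$

Comparison along the radius gives $p_j\le p\le v(s_j;s_{j-1},p_{j-1})$.

Thus at least $n-1$ eigenvalues of $D^2\phi(x)$ are at least $p/\rho_j>0$. Since $F\ne\mathcal P_n$, (8), (9) and (10) yield

$$F(D^2\phi(x))\ge \frac p{\rho_j}\ge \frac p{R_j}\ge H(s_j,p).$$

So $u$ is a solution. ∎

## 5. Proof of Theorem 1(b) and (c)

For a closed set $A\subset[0,\infty)$ containing $0$, put

$$V_A(t)=\min_{s\in A\cap[0,t]}[m(s)+\Lambda(s,t)].$$

If (K) holds, or if some sequence satisfying (B1) lies eventually in $A$, then $\int_0^\infty dt/V_A=\infty$. When $q=1$, (B2) says that $g^+(s_j)\to0$. So the condition in (a) implies those in (b) and (c).

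Conversely, assume that $\int_0^\infty dt/V_A=\infty$ and that (K) fails. We construct a sequence in $A$ satisfying (B1).

Set $s_0=0$. Let $s_{j+1}$ be the least $s\in A\cap[s_j,\infty)$ such that

$$2m(s)\le m(s_j)+\Lambda(s_j,s).$$

If there is none, put $s_{j+1}=\infty$ and stop. Since $m$ is positive and continuous, the sequence is strictly increasing and has no finite accumulation point.

Define $Y(t)=m(s_j)+\Lambda(s_j,t)$ on $[s_j,s_{j+1})$. Then $Y\le2m$ on $A$, and at each jump $Y$ drops to at most half its left limit.

Because $q\le1$ or $g^+=0$, we have $\Lambda(a,c)\le\Lambda(a,b)+\Lambda(b,c)$ for $a\le b\le c$. Fix $s\le t$ and put $L=\Lambda(s,t)$. On each interval of continuity inside $[s,t]$, $Y$ increases by at most $L$. By induction over the jumps, $Y\le Y(s)+L$ at the start of each such interval, and $Y\le Y(s)+2L$ throughout it.

Taking $s\in A$ gives $Y\le2V_A$, so $\int_0^\infty dt/Y=\infty$. Since (K) fails, the construction does not stop, and (B1) holds.

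For (b), take $A=[0,\infty)$. Conditions (B2) and (B3) are then void or trivial.

For (c), apply the construction to each set $A_i=\{0\}\cup\{s\ge0:g(s)\le1/i\}$. From the $i$-th sequence choose a finite block of consecutive positive terms, lying to the right of the preceding block, whose $\tau_j$ sum to at least $1$. The concatenation of these blocks, chosen so that it tends to infinity, is a braking sequence. ∎

## 6. Proof of Theorem 2

Sufficiency of (K) was proved in Section 4.

Let $u$ be a solution, and put $U(\rho)=\max_{|x|\le\rho}u$. By Lemma 6, the maximum is attained only on the boundary sphere, and $U$ increases strictly to infinity.

Let $\zeta(\rho)=\int_1^\rho\sigma^{1-n}d\sigma$. The right-hand side of the inequality is positive, so no harmonic function touches $u$ from above. Comparison with $c_1+c_2\zeta(|x|)$ on annuli shows that $U$ is a convex function of $\zeta$. This is Hadamard's three-spheres argument. Consequently $U$ is locally Lipschitz on $(0,\infty)$, $p=U'_+$ is positive, and $\rho^{n-1}p(\rho)$ is nondecreasing.

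We have $u(x)\le U(|x|)$, with equality somewhere on each sphere. Testing at radii where $U$ has a second-order expansion gives

$$p'+(n-1)p/\rho\ge f(U)+g(U)p^q\quad\text{a.e.}$$

Put $N(\rho)=\sup_{1\le\sigma\le\rho}\sigma p(\sigma)$. Multiply the inequality by $p^{\theta-1}$, with $\theta=2$ or $\theta=2-q$, and integrate over $[1,\rho]$. The function $p^\theta$ is a positive smooth function times a nondecreasing function, so its increment is at least the integral of its a.e. derivative. Using $p(\sigma)\le N(\rho)/\sigma$, we obtain

$$\int_{U(1)}^{U(\rho)}f\le\frac n2N(\rho)^2,\qquad\int_{U(1)}^{U(\rho)}g\le\frac n{2-q}N(\rho)^{2-q}.$$

Thus $\Lambda(U(1),U(\rho))\le CN(\rho)$, with $C=C(n,q)$. If $N$ is bounded, (K) follows at once.

Otherwise there are $\rho_j\to\infty$ with $N(\rho_j)\le2\rho_jp(\rho_j)$. The monotonicity of $\rho^{n-1}p$ gives $N(\rho)\le2^n\rho\,p(\rho)$ on $[\rho_j,2\rho_j]$. Hence

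$$\int_{U(\rho_j)}^{U(2\rho_j)}\frac{dt}{\Lambda(U(1),t)}\ge\int_{\rho_j}^{2\rho_j}\frac{p(\rho)\,d\rho}{CN(\rho)}\ge\frac{\log2}{2^nC}.$$

Since $U(\rho_j)\to\infty$, (K) holds. ∎

## 7. Proofs of Theorem 3 and Corollary 4

Since $H$ is nondecreasing in its first variable, $W_\varepsilon$ is nondecreasing.

**Necessity in Theorem 3.** Let $u$ be a solution and let $r$ be as in Lemma 6. Fix $\varepsilon>0$, and choose $a>\max\{0,u(0)\}$ with $r(a)\ge2(n-1)/\varepsilon$. The function

$$Q(t)=\inf\{p>0:H(t,p)\le\varepsilon p\}\in(0,\infty]$$

is lower semicontinuous and nondecreasing, and $Q\ge W_\varepsilon$.

Take $b(t,p)=H(t,p)/(2p)$. By (3), a contact triple with $t>a$ and $H(t,p)>\varepsilon p$ is accelerating. So Lemma 7 applies with $\mu=0$ and $\nu=1/Q$. We claim that

$$D^+r(3t)\le1/W_\varepsilon(t)\qquad\text{for }t>a. \tag{11}$$

If $Z$ meets $[t,3t]$, let $s$ be its last point there. Then $D^+r(3t)\le1/Q(s)\le1/W_\varepsilon(t)$.

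Otherwise $[t,3t]$ lies in a gap. Suppose that $v(3t)<W_\varepsilon(t)$, and put $\Gamma(p)=\int_0^p\sigma\,d\sigma/H(t,\sigma)$ for $p<W_\varepsilon(t)$. On $[t,3t]$ the function $\Gamma\circ v$ is nondecreasing, and

$$(\Gamma\circ v)'(s)\ge\frac{H(s,v(s))}{2H(t,v(s))}\ge\frac12\quad\text{a.e.}$$

So $\Gamma(v(3t))\ge t$, which contradicts $v(3t)<W_\varepsilon(t)$. This proves (11). Since $r\to\infty$, the integral of $1/W_\varepsilon$ diverges.

**Sufficiency in Theorem 3.** By Peano's theorem, the problem

$$\varphi''=\Big[\min\Big\{H(\varphi,|\varphi'|),\ 2H(\varphi,|\varphi'|)-\frac{|\varphi'|}{1+\rho}\Big\}\Big]^+,\qquad\varphi(0)=\varphi'(0)=0,$$

has a maximal solution $\varphi(\rho)$ on some interval $[0,R)$. It is convex, and it is strictly increasing because $\varphi''(0)=H(0,0)>0$.

At each point, either $\varphi''=H(\varphi,\varphi')$ or $H(\varphi,\varphi')<\varphi'/(1+\rho)$. Hence $u=\varphi(|x|)$ is a convex $C^2$ function whose largest Hessian eigenvalue is at least $H(u,|Du|)$. It therefore satisfies (2) in $\{|x|<R\}$, for each of our operators.

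Suppose that $R<\infty$. Then $\varphi'\to\infty$ as $\rho\uparrow R$. Put $\varepsilon=1/(3+3R)$. Fix $\rho\in(0,R)$, and write $t=\varphi(\rho)$ and $p=\varphi'(\rho)$.

At points of $[0,\rho]$ where $\varphi''>0$, the equation and the monotonicity of $H$ give $H(t,\varphi')\ge\varphi'/(2+2R)$. By the mean value theorem, the values of $\varphi'$ at such points are dense in $[0,p]$. Hence $H(t,\sigma)>\varepsilon\sigma$ on $[0,p]$. Also $\varphi''\le H(t,\varphi')$ on $[0,\rho]$, so

$$\int_0^p\frac{\sigma\,d\sigma}{H(t,\sigma)}=\int_0^\rho\frac{\varphi'\varphi''}{H(t,\varphi')}\le\int_0^\rho\varphi'=t.$$

We have shown that $\varphi'\le W_\varepsilon(\varphi)$.

The divergence hypothesis and monotonicity imply that $W_\varepsilon$ is finite everywhere. Thus $\varphi'\to\infty$ forces $\varphi\to\infty$, and $R\ge\int_1^\infty dt/W_\varepsilon=\infty$. This contradiction shows that $R=\infty$. ∎

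**Proof of Corollary 4.** (a) Let $L=\min\{\sqrt{tf},\,f,\,(f/g^-)^{1/q}\}$. We have $H\le f$ everywhere, and $H\le0$ for $p\ge(f/g^-)^{1/q}$. Also $H\ge f/2$ for $p\le(f/(2g^-))^{1/q}$. Hence $cL\le W_\varepsilon\le CL$, with positive constants depending only on $\varepsilon$ and $q$.

It remains to discard the term $1/f$ from the resulting integral. If $\int_1^\infty(tf)^{-1/2}dt<\infty$, the monotonicity of the integrand gives $t/f(t)\to0$. Then $1/f\le(tf)^{-1/2}$ for large $t$, so this term does not affect divergence.

(b) Let $q>1$ and choose $1<\theta<\min\{q,2\}$. For large $t$,

$$H(t,p)\ge c(1+p^q)\ge c\max\{p,p^\theta\}.$$

For $\varepsilon<c$ this gives $W_\varepsilon(t)\ge c't^{1/(2-\theta)}$. So there is no solution.

Let $q\le1$. Condition (K) is sufficient by Section 4. Suppose that it fails, and put $L(t)=\max\{\sqrt{tf},(tg^+)^{1/(2-q)}\}$. This function is nondecreasing and at least $\Lambda(0,t)/2$. Therefore $\int_1^\infty dt/L<\infty$ and $L/t\to\infty$.

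For large $t$, the ratio $H(t,\sigma)/\sigma$ decreases in $\sigma$. Thus

$$\frac{H(t,\sigma)}\sigma\ge \frac{H(t,L)}L\ge \frac Lt>1\qquad\text{for }0<\sigma\le L.$$

Hence $W_1\ge L$ for large $t$, and there is no solution. ∎

## 8. Examples and sharpness

**An oscillating nonlinearity.** Let $g=0$ and $f(t)=1+|t|^\alpha\sin^2t$, a variant of an example in [DDGR]. Since $\int_0^tf\asymp t^{1+\alpha}$ for large $t$, (K) holds exactly when $\alpha\le1$.

Here $m=f$. Let $t\in[j\pi,(j+1)\pi]$ with $j\ge1$, and let $d=\operatorname{dist}(t,\pi\mathbb Z)$. Taking $s=j\pi$ in the definition of $V$ gives

$$V(t)\le C\big(1+j^{\alpha/2}(t-j\pi)^{3/2}\big).$$

On $[t-d/2,t]$ we have $f\ge1+cj^\alpha d^2$. We use this to bound $m(s)$ from below when $s\ge t-d/2$, and $\Lambda(s,t)$ when $s<t-d/2$. Together with $m\ge1$, this gives

$$V(t)\ge c\big(1+j^{\alpha/2}d^{3/2}\big).$$

Therefore $\int_{j\pi}^{(j+1)\pi}dt/V\asymp j^{-\alpha/3}$. By Theorem 1(b), solutions for the degenerate operators exist exactly when $\alpha\le3$.

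**Proof of Proposition 5.** Since $q\ge2$, we have $1+p^q\ge p^2$. So we can define $\kappa>0$ by

$$\kappa\inf_{p>0}\frac{1+p^q}{p^2}=\frac32 .$$

Let $f(t)=g(t)=\kappa/\max\{1,t\}$.

Choose $p>0$ with $\kappa(1+p^q)\le2p^2$, and let $u=1+p|x|$. For $x\ne0$,

$$\mathcal P_2(D^2u)=\frac{2p}{|x|}\ge\frac{2p^2}u\ge f(u)+g(u)|Du|^q.$$

There is no upper test function at the origin, so $u$ is a solution for $\mathcal P_2$.

Suppose that there is a solution for $\mathcal P_1$, and let $r$ be its function from Lemma 6. By (3), contact triples with $t$ large satisfy

$$\max\Big\{w,\frac1{r(t)}\Big\}\ge\max\Big\{\frac{3p}{2t},\frac\kappa{tp}\Big\}.$$

So Lemma 7 applies with

$$b(t,p)=\frac{3p}{2t},\qquad\mu(t)=\frac{3r(t)}{2t},\qquad\nu(t)=\frac t{\kappa r(t)}.$$

If $Z$ is bounded or empty, then $v\ge ct^{3/2}$ for large $t$. This makes $r$ bounded, a contradiction.

So $Z$ is unbounded. On a gap with right endpoint $s'$ we have $r'_+\ge\mu(s')\ge r(s')/s'$. Integrating from $t$ to $s'$ gives $r(t)/t\le r(s')/s'$, and therefore $r'_+(t)\ge\mu(t)$. Together with Lemma 7(ii), this shows that $r'\ge3r/(2t)$ for a.e. large $t$. Since $\log r$ is nondecreasing, $r(t)\ge ct^{3/2}$ for large $t$.

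On the other hand, $\mu\le\nu$ on $Z$, so $r(t)/t$ is bounded on the unbounded set $Z$. This is a contradiction. ∎
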